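\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\td}{\mathrm{tr.deg}}
\newcommand{\Kc}{K_{\mathrm{c}}}
\newcommand{\Kd}{K_{\mathrm{d}}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Pu}{\Psi\smallsetminus\{u\}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[L\"uroth's theorem for permuted variables]{A short proof of L\"uroth's theorem for infinitely many permuted variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rovinsky's analogue of L\"uroth's theorem classifies, in characteristic $0$, the rational quotients of an infinite power $X^{\Psi}$ of a curve that are compatible with permuting the factors. They have the form $H\backslash Y^{\Psi}$, where $X$ dominates $Y$ and the group $H$ acts diagonally.

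We give a short proof, with linear disjointness and Galois theory in place of semilinear representations, Lie algebras and periods. Its two main steps work for $X$ of any dimension. The first of them also proves Rovinsky's finite codimension conjecture in every characteristic.

Over a non-closed field, the original list has to be completed by the conics without rational points.
\end{abstract}

\maketitle

\section{Introduction}

By L\"uroth's theorem, every field between $k$ and $k(x)$ is generated over $k$ by one element. An equivariant counterpart was found by Rovinsky \cite{R}.

Let $\Psi$ be an infinite set and $F|k$ a regular field extension. The group $\Sy_{\Psi}$ of permutations of $\Psi$ acts on the fraction field $F_{\Psi}$ of $\bigotimes_{k,\,u\in\Psi}F$. If $L$ lies between $k$ and $F$, and a group $H$ acts on $L|k$, then the fixed field $(L_{\Psi})^H$ of the diagonal action is $\Sy_{\Psi}$-invariant. For $L=k(x)$, the translations, the affine group and $\mathrm{PGL}_2$ give the fields generated by the differences, by the ratios of differences and by the cross-ratios of the variables.

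The main result of \cite{R} (Theorem 3.4, supplemented by Propositions 3.6 and 3.8) says that there are no other invariant fields between $k$ and $F_{\Psi}$ when $\td(F|k)=1$ and the characteristic is $0$, and it lists the possibilities. The proof there attaches a Lie algebra of derivations to an invariant field $K$, using the injective objects among smooth semilinear representations of $\Sy_{\Psi}$ described in \cite{H90}. The Lie algebras are then classified, and the one-dimensional ones are integrated by means of periods and Weierstra\ss\ functions. Derivations detect only the algebraic closure of $K$ in $F_{\Psi}$, so recovering $K$ takes a further argument.

Here we construct $L$ and $H$ directly from $K$.
\begin{itemize}
\item (Proposition~\ref{support}) In any characteristic there is a least field $L$ with $K\subseteq L_{\Psi}$. The field $L_{\Psi}$ is generated by $K$ and all but one of the copies of $L$.
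\item (Theorem~\ref{fixed}) If the characteristic is $0$ and $L|k$ is finitely generated, of any transcendence degree, then $K=(L_{\Psi})^H$ for a group $H$ of birational automorphisms over $\kb$. The reason is that a field automorphism over $K$ moves almost all copies of $L$ by one and the same birational transformation.
\item (Theorem~\ref{main}) The classification in transcendence degree $1$ follows by inspecting the automorphism groups of curves. Neither the fields $K$ that are not algebraically closed in $F_{\Psi}$ nor the non-trivial torsors need separate treatment.
\end{itemize}
The first step also gives \cite[Conjecture 2.2]{R}, proved in characteristic $0$ in \cite[Theorem 2.4]{R}; see Corollary~\ref{conj}.

One assertion of \cite[Theorem 3.4]{R} needs a correction. When $\td(F_{\Psi}|K)=3$, the field $L$ is the function field of a conic, and $K$ is a field of cross-ratios, as asserted there, if and only if this conic has a $k$-point. Example~\ref{conic} shows that every conic occurs.

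The ideas used below have well-known sources. Lemma~\ref{artin} is Artin's shortest relation argument \cite{Artin}. Its application is close to the recovery of a canonical base from a Morley sequence in model theory (see \cite[Ch.~1]{Pillay}, \cite[\S5]{BY}). Comparing a birational map with its conjugate, as in Theorem~\ref{fixed}, is the usual device of descent theory \cite{Weil} and of the construction of binding groups \cite[Ch.~7]{Pillay}. Passing to the invariants of the stabilizer of one index, and normalizing up to three points of a curve, both appear in \cite[proofs of Propositions 3.6 and 3.8]{R}. Beyond basic field theory and algebraic geometry, we use only the classical facts stated at the start of \S\ref{curves}.

\subsection{Notation}
Throughout, $\Psi$ is infinite and $F|k$ is regular. Subfields of $F$ and of $F_{\Psi}$ are assumed to contain $k$, so they are regular over $k$. {\sl Invariant} means stable under $\Sy_{\Psi}$; to {\sl fix} a field means to fix each of its elements.

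For $u\in\Psi$ and $a\in F$, we write $a(u)$ for the $u$-th copy of $a$. For a subfield $L\subseteq F$ and $S\subseteq\Psi$, we write $L_u$ for the $u$-th copy of $L$, and $L_S$ for the field generated over $k$ by the $L_u$, $u\in S$.

Let $\kb$ be an algebraic closure of $k$. For a subfield $A$ of $F$ or of $F_{\Psi}$, let $\overline{A}$ be the field $A\otimes_k\kb$. Then $\overline{L_{\Psi}}=\overline{L}_{\Psi}$, the latter being formed over $\kb$. For a group $H$ of automorphisms of $\overline{L}|\kb$, acting diagonally, put
\[(L_{\Psi})^H:=L_{\Psi}\cap(\overline{L}_{\Psi})^H.\]
For a (pro-)algebraic $k$-group in characteristic $0$ this is applied to its $\kb$-points, as in \cite{R}.

If fields $P$ and $Q$ are linearly disjoint over a field $k_0$, then
\begin{equation}\label{disj}
PQ'\cap P'Q=P'Q'\qquad\text{whenever }k_0\subseteq P'\subseteq P,\quad k_0\subseteq Q'\subseteq Q.
\end{equation}
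Indeed, by the tower property \cite[VIII, Proposition 3.1]{Lang}, $P$ and $P'Q$ are linearly disjoint over $P'$, and hence $PQ'$ and $P'Q$ are linearly disjoint over $P'Q'$.

In particular, $F_S\cap F_T=F_{S\cap T}$. It follows that the stabilizer of $u$ in $\Sy_{\Psi}$ has fixed field $F_u$, since for any finite $S$ it contains a permutation $\tau$ with $S\cap\tau S\subseteq\{u\}$.

\section{The support of an invariant subfield of \texorpdfstring{$F_{\Psi}$}{F\_Psi}}\label{sec-support}

In this section the characteristic is arbitrary.

\begin{lemma}\label{artin}
Let a group $G$ act on a field $\Phi$ and preserve a subfield $M$. Then $M$ and $\Phi^G$ are linearly disjoint over $M^G$.
\end{lemma}
\begin{proof}
Otherwise, take a shortest relation $\sum_im_ic_i=0$ with $m_i\in M$, $m_1=1$, and with $c_i\in\Phi^G$ linearly independent over $M^G$. For $g\in G$ the relation $\sum_i(gm_i-m_i)c_i=0$ is shorter, hence trivial. So all $m_i$ lie in $M^G$, a contradiction.
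\end{proof}

\begin{proposition}\label{support}
Let $K$ be an invariant subfield of $F_{\Psi}$.
\begin{enumerate}
\item[(i)] There is a least subfield $L\subseteq F$ such that $K\subseteq L_{\Psi}$.
\item[(ii)] For each $u\in\Psi$, it is the only subfield of $F$ such that $KF_{\Pu}=L_uF_{\Pu}$.
\item[(iii)] If $L|k$ is finitely generated, then there is a finite set $S\subset\Psi$ such that
\[L_{S\cup\{u\}}=(K\cap L_{S\cup\{u\}})\,L_S\qquad\text{for all }u\notin S.\]
In particular, $L_{\Psi}=KL_S$ is finitely generated over $K$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $M:=KF_{\Pu}$ and define $L$ by $L_u:=M\cap F_u$. By symmetry, $L$ does not depend on $u$. The stabilizer of $u$ preserves $M$, so $M$ and $F_u$ are linearly disjoint over $L_u$ by Lemma~\ref{artin}. Now \eqref{disj}, with $P=M$, $P'=L_uF_{\Pu}$, $Q=F_u$, $Q'=L_u$, reads
\[M=L_uF_{\Pu}.\]

Given $\varphi\in K$, take a minimal finite set $T$ with $\varphi\in F_TL_{\Psi}$. If $u\in T$, then \eqref{disj} gives
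\[\varphi\in F_u\bigl(F_{T\smallsetminus\{u\}}L_{\Pu}\bigr)\cap L_uF_{\Pu}=F_{T\smallsetminus\{u\}}L_{\Psi}.\]
So $T$ is empty, and $K\subseteq L_{\Psi}$. For any subfield $N\subseteq F$ we have $F_u\cap N_uF_{\Pu}=N_u$, again by \eqref{disj}. Hence $K\subseteq N_{\Psi}$ implies $L\subseteq N$, and $M=N_uF_{\Pu}$ implies $L=N$. This proves (i) and (ii).

The least field in (i) does not change if $F$ is replaced by $L$. Then (ii) becomes $KL_{\Pu}=L_{\Psi}$. Express finitely many generators of $L_u$ through elements of $K$ and of $L_{\Pu}$. These elements lie in $K\cap L_{S\cup\{u\}}$ and in $L_S$, respectively, for some finite $S\not\ni u$. This gives (iii) for one $u\notin S$, and by symmetry for all.
\end{proof}

We call $L$ the {\sl support} of $K$. By (ii), the support of $\overline{K}$ is $\overline{L}$. By (i), an automorphism of $F|k$ whose diagonal action fixes $K$ preserves $L$.

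Let $F^{(i)}$ run through the finitely generated subextensions of $F|k$, ordered by inclusion. Put $K^{(i)}:=K\cap F^{(i)}_{\Psi}$, and let $L^{(i)}$ be its support. The fields $L^{(i)}\subseteq F^{(i)}$ are finitely generated over $k$. By (i) they increase with $i$, and
\begin{equation}\label{union}
K=\bigcup_iK^{(i)},\qquad L=\bigcup_iL^{(i)}.
\end{equation}

The next statement is \cite[Conjecture 2.2]{R}. It is not used later.

\begin{corollary}\label{conj}
For an invariant subfield $K\subseteq F_{\Psi}$, exactly one subfield $N\subseteq F$ has the following properties: $K\subseteq N_{\Psi}$; $N$ is algebraically closed in $F$; and each subfield $N'\subseteq N$ with $\td(N'|k)<\infty$ lies in a subfield $N''\subseteq N$ with $\td(N''_{\Psi}|K\cap N''_{\Psi})<\infty$.
\end{corollary}
\begin{proof}
Let $N$ be the algebraic closure of $L$ in $F$. Given $N'$, the field $N'':=N'L^{(i)}$ is algebraic over $L^{(i)}$ for large $i$. So $N''_{\Psi}$ is algebraic over $L^{(i)}_{\Psi}$, which is finitely generated over $K^{(i)}$ by Proposition~\ref{support}(iii).

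Any other field with the first two properties contains $N$ strictly, so it contains some $t$ transcendental over $L$. The $t(u)$ are algebraically independent over $L_{\Psi}\supseteq K$, and the third property fails for $N'=k(t)$.
\end{proof}

\section{Invariant subfields with finitely generated support in characteristic \texorpdfstring{$0$}{0}}

From now on, $k$ has characteristic $0$.

\begin{theorem}\label{fixed}
Let $K\subseteq F_{\Psi}$ be an invariant subfield whose support $L$ is finitely generated over $k$. Let $H$ be the group of all automorphisms of $\overline{L}|\kb$ whose diagonal action fixes $K$. Then $K=(L_{\Psi})^H$.
\end{theorem}
\begin{proof}
Since $\overline{L}$ is the support of $\overline{K}$ and $K=\overline{K}\cap L_{\Psi}$, we may assume that $k=\kb$. The field $K':=(L_{\Psi})^H$ is invariant and contains $K$. Let $\Omega$ be an algebraic closure of $L_{\Psi}$. The fixed field of $\Aut(\Omega|K)$ is $K$,\footnote{An element $a\notin K$ can be sent to $a+1$ if it is transcendental over $K$, and to another root of its minimal polynomial otherwise. In both cases the resulting $K$-embedding of $K(a)$ extends to an automorphism of $\Omega$.} so it suffices to show that every $\sigma\in\Aut(\Omega|K)$ fixes $K'$.

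\smallskip
{\sl Step 1: on almost all factors, $\sigma$ is given by a single birational map.}
Write $L=k(Y)$ for a variety $Y$. Let $x_u\in Y(\Omega)$ be the generic point given by the $u$-th copy of $L$, and put $y_u:=\sigma x_u$. By Proposition~\ref{support}(iii), there are a finite set $S$ and a rational $k$-map $f\colon Y^S\times Y\dashrightarrow\mathbb A^m$ such that, with $x_S:=(x_s)_{s\in S}$,
\[z_u:=f(x_S,x_u)\in K^m\quad\text{and}\quad k(x_S,x_u)=k(x_S,z_u)\qquad\text{for all }u\notin S.\]
Applying $\sigma$ gives $z_u=f(y_S,y_u)$ and $k(y_S,y_u)=k(y_S,z_u)$. So, over the field $k':=k(x_S,y_S)$,
\[k'(x_u)=k'(z_u)=k'(y_u).\]

Choose a finite set $T\supseteq S$ such that all elements of the finitely generated fields $k'$ and $\sigma^{-1}k'$ are algebraic over $L_T$. Then the $x_u$, $u\notin T$, are independent generic points of $Y$ over $k'$, and so are the $y_u$, $u\notin T$. Therefore $\alpha:=f(x_S,-)$ and $\beta:=f(y_S,-)$ map $Y_{k'}$ birationally onto the same subvariety of $\mathbb A^m_{k'}$, namely the closure of $z_u$ for any $u\notin T$. The birational automorphism $g:=\beta^{-1}\alpha$ of $Y_{k'}$ satisfies
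\[\sigma x_u=g(x_u)\qquad\text{for all }u\notin T.\]

\smallskip
{\sl Step 2: specialization.}
Write $k'=k(B)$ for a variety $B$, and view $g$ as a birational automorphism of $B\times Y$ over $B$. After shrinking $B$, it restricts to a birational automorphism $g_b$ of $Y$ for each $b\in B(k)$. We claim that, for $\varphi\in L_{\Psi\smallsetminus T}$,
\begin{equation}\label{iff}
\sigma\text{ fixes }\varphi\quad\Longleftrightarrow\quad\text{every }g_b,\text{ acting diagonally, fixes }\varphi.
\end{equation}
Indeed, write $\varphi=r(x_{u_1},\dots,x_{u_n})$ with $r\in k(Y^n)$ and distinct $u_1,\dots,u_n\notin T$. By Step 1, $\sigma\varphi-\varphi$ is the value at a generic point of the rational function
\[(b,p_1,\dots,p_n)\mapsto r(g_bp_1,\dots,g_bp_n)-r(p_1,\dots,p_n)\]
on $B\times Y^n$. This function is regular at the generic point of each fibre $\{b\}\times Y^n$. As $B(k)$ is dense in $B$, the function is zero if and only if it is zero on all these fibres.

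\smallskip
{\sl Step 3: conclusion.}
By \eqref{iff}, each $g_b$ fixes $K\cap L_{\Psi\smallsetminus T}$. Any element of $K$ can be moved into this field by a permutation, and permutations commute with $g_b$. So $g_b\in H$. By \eqref{iff} again, $\sigma$ fixes $K'\cap L_{\Psi\smallsetminus T}$.

Being a subextension of $L_{\Psi}|K$, the extension $K'|K$ is finitely generated. Since $K$ and $K'$ are invariant, a suitable permutation takes a finite generating set to a generating set inside $L_{\Psi\smallsetminus T}$. Thus $\sigma$ fixes $K'$.
\end{proof}

\section{The case of one-dimensional \texorpdfstring{$F|k$}{F|k}}

\subsection{Algebraic groups of automorphisms of a curve and their fixed fields}\label{curves}
Let $C$ be a smooth projective geometrically irreducible curve over $k$. We use the following classical facts (see \cite{MO}, \cite[Ch.~IV]{Hartshorne}, \cite[\S\S10--11]{Borel}).
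\begin{itemize}
\item The birational automorphisms of $C_{\kb}$ are the $\kb$-points of an algebraic $k$-group $\Aut_C$ acting on $C$. It is finite in genus $\ge2$ and one-dimensional in genus $1$.
\item In genus $0$, the curve $C$ is a conic, isomorphic to $\mathbb P^1_k$ if and only if $C(k)\neq\varnothing$, and $\Aut_C$ is a form of $\mathrm{PGL}_2$.
\item The two-dimensional closed subgroups of $\mathrm{PGL}_2(\kb)$ are the stabilizers of points of $\mathbb P^1(\kb)$. Connected one-dimensional algebraic groups are commutative.
\end{itemize}

For $R\in F\smallsetminus k$ define, with indices running over pairwise distinct elements of $\Psi$,
\[\Kc(R):=k\left(\frac{R(u)-R(w)}{R(u)-R(v)}\right),\qquad
\Kd(R):=k\left(\frac{(R(t)-R(u))(R(v)-R(w))}{(R(t)-R(w))(R(u)-R(v))}\right).\]
Each generator is fractional linear in each of its variables, so both fields have support $k(R)$ by Proposition~\ref{support}(ii).

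\begin{lemma}\label{groups}
Let $H\subseteq\Aut_C$ be a closed $k$-subgroup of dimension $e$, with identity component $H^{\circ}$, and let $K:=(k(C)_{\Psi})^H$. Then $\td(k(C)_{\Psi}|K)=e\le3$, and the following holds.
\begin{enumerate}
\item[(a)] If $e=3$, then $C$ is a conic and $H=\Aut_C$. If moreover $k(C)=k(R)$, then $K=\Kd(R)$.
\item[(b)] If $e=2$, then $k(C)=k(R)$ for some $R$ such that $H$ is the affine group $\{R\mapsto aR+b\}$, and $K=\Kc(R)$.
\item[(c)] If $e=1$, then $H^{\circ}$ has a unique open orbit $W\subseteq C$, and $W$ is an $H^{\circ}$-torsor over $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bound $e\le3$ and the description of $H$ in (a) are among the facts above. If $e=2$, then $C$ is a conic and $H$ is the stabilizer of a unique geometric point. By uniqueness this point is $k$-rational, and we take a coordinate $R$ with its pole there. If $e=1$, then some geometric orbit $W$ of $H^{\circ}$ is infinite, hence open, hence unique and defined over $k$. By commutativity, the stabilizer in $H^{\circ}$ of a point of $W$ fixes all of $W$, so it is trivial.

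The remaining assertions can be checked over $\kb$, so let $k=\kb$. In every case, including $e=0$, the group $H^{\circ}$ acts simply transitively on a dense open subset of $C^e$. Choose a $k$-point $c$ of this subset and a set $S\subset\Psi$ of $e$ indices. Let $x_u$ be the generic point of the $u$-th copy of $C$, and define $\gamma\in H^{\circ}(k(x_S))$ by $\gamma c=x_S$. The change of variables
\[(x_u)_{u\in\Psi}\mapsto\bigl(\gamma,(\gamma^{-1}x_u)_{u\notin S}\bigr)\]
identifies $k(C)_{\Psi}$ with the function field of $H^{\circ}\times C^{\Psi\smallsetminus S}$, where $H^{\circ}$ acts by translations of the first factor only. So the fixed field of $H^{\circ}$ is $k(\gamma^{-1}x_u\mid u\notin S)$. This field is finite over $K$, and $k(C)_{\Psi}$ has transcendence degree $e$ over it.

For $e=2$ or $3$ we have $H=H^{\circ}$, and we choose $c$ with $R$-coordinates $(0,1)$ or $(0,1,\infty)$. Then the generators $R(\gamma^{-1}x_u)$ of $K$ are ratios of differences, respectively cross-ratios. Conversely, $H$ fixes all of these.
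\end{proof}

\subsection{Classification of the invariant subfields}

\begin{theorem}\label{main}
Let $F|k$ be a regular extension of characteristic $0$ and transcendence degree $1$. Let $K\neq k$ be an invariant subfield of $F_{\Psi}$ with support $L$, and put $d:=\td(F_{\Psi}|K)$.

Then $d\le3$. There are a directed system of smooth projective curves $C_i$ with $L=\bigcup_ik(C_i)$ and a compatible system of $d$-dimensional closed $k$-subgroups $H_i\subseteq\Aut_{C_i}$, whose transition homomorphisms have finite kernels, such that
\[K=\bigcup_i(k(C_i)_{\Psi})^{H_i}=(L_{\Psi})^H,\qquad H:=\varprojlim_iH_i.\]
\begin{enumerate}
\item[(a)] If $d=3$, then $L=k(C)$ for a conic $C$, and $H=\Aut_C$. There is an $R\in F\smallsetminus k$ with $K=\Kd(R)=(k(R)_{\Psi})^{\mathrm{PGL}_{2,k}}$ if and only if $C(k)\neq\varnothing$. Such an $R$ is unique modulo $\mathrm{PGL}_2(k)$.
\item[(b)] If $d=2$, then $K=\Kc(R)=(k(R)_{\Psi})^{\mathbb G_{\mathrm{a},k}\rtimes\mathbb G_{\mathrm{m},k}}$ for some $R\in F\smallsetminus k$, whose class in $\mathbb P_k(F/k)$ is unique.
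\item[(c)] If $d=1$, then the open orbits $W_i\subseteq C_i$ of the groups $E_i:=H_i^{\circ}$ form a directed system of isogenies of torsors. If moreover $K$ is algebraically closed in $F_{\Psi}$, then $K=\bigcup_i(k(W_i)_{\Psi})^{E_i}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use \eqref{union}, keeping only the indices with $K^{(i)}\neq k$. Then $L^{(i)}=k(C_i)$ for a curve $C_i$, and $F_{\Psi}$ is algebraic over $k(C_i)_{\Psi}$. Fixing $K^{(i)}$ is a Zariski closed and Galois stable condition on an element of $\Aut_{C_i}(\kb)$, so it defines a closed $k$-subgroup $H_i$. Theorem~\ref{fixed} and Lemma~\ref{groups} give
\[K^{(i)}=(k(C_i)_{\Psi})^{H_i},\qquad\td(F_{\Psi}|K^{(i)})=\dim H_i\le3.\]
This number does not increase with $i$, so we may keep only the indices at which it is minimal. Then $K$ is algebraic over each $K^{(i)}$, and $\dim H_i=d$.

For $j\ge i$, let $\pi\colon C_j\to C_i$ be the natural map. The group $H_j(\kb)$ fixes $\overline{K^{(i)}}$, so it preserves the support $\kb(C_i)$ of this field. Hence the closed $k$-subgroup $\{(h,h')\mid\pi h=h'\pi\}$ of $H_j\times H_i$ projects to $H_j$ bijectively on $\kb$-points, and so isomorphically, the characteristic being $0$. We obtain a homomorphism $H_j\to H_i$ for which $\pi$ is equivariant. Its kernel has order at most $\deg\pi$.

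Clearly $K\subseteq(L_{\Psi})^H$. Conversely, let $\varphi\in k(C_i)_{\Psi}\smallsetminus K$. Among the images of the groups $H_j$ in $H_i$ there is a least one, since they form a decreasing directed family of closed subgroups. As $\varphi$ lies in no $K^{(j)}$, some $\kb$-point $h$ of this least image moves $\varphi$. The preimages of $h$ in the $H_j(\kb)$ form an inverse system of non-empty finite sets, so $h$ lifts to $H(\kb)$. Thus $K=(L_{\Psi})^H$.

Let $d\ge2$. By Lemma~\ref{groups}, $H_j(\kb)$ is $2$-transitive on a cofinite subset of $C_j(\kb)$. It permutes the fibres of the non-constant map $\pi$, so $\pi$ is injective on this subset, and is therefore an isomorphism. Then $H_j=H_i$, both groups being connected of dimension $d$. So the system is constant, and Lemma~\ref{groups} gives the descriptions of $K$ in (a) and (b).

If $K=\Kd(R)$ or $K=\Kc(R)$ for some $R\in F\smallsetminus k$, then comparison of supports gives $k(R)=L$. This forces the curve to have a $k$-point and determines $R$ modulo $\mathrm{PGL}_2(k)$, which completes (a). If $K=\Kc(R)$, then the affine group of $R$ lies in $H$ and hence equals it. So the pole of $R$ is the point fixed by $H$, which determines $R$ up to $R\mapsto aR+b$ and completes (b).

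Let $d=1$. The homomorphisms $E_j\to E_i$ have finite kernels, so they are isogenies. Hence $\pi(W_j)$ is an infinite $E_i$-orbit, that is, $\pi(W_j)=W_i$. Finally, $(k(W_i)_{\Psi})^{E_i}$ is a finite extension of $K^{(i)}$, so it lies in $K$ if $K$ is algebraically closed in $F_{\Psi}$. This proves (c).
\end{proof}

\begin{example}\label{conic}
Let $C$ be a conic, $F:=k(C)$ and $K:=(F_{\Psi})^{\Aut_C}$. Then $d=3$, and $K$ is algebraically closed in $F_{\Psi}$ because $\Aut_C$ is connected. By Lemma~\ref{groups}(a) the support of $\overline{K}$ is $\overline{F}$, so the support of $K$ is $F$. If $C(k)=\varnothing$, as for $X^2+Y^2+Z^2=0$ over $\mathbb R$, then $K$ is therefore not of the form $\Kd(R)$. The regular vector fields on such a conic form a non-split form of $\mathfrak{sl}_2$, a case omitted in \cite[Proposition 3.2]{R}.
\end{example}

\subsection{Explicit form of the subfields that are not algebraically closed}
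These fields are already covered by Theorem~\ref{main}. For $d=0$ the group $H$ is profinite, as in \cite[Proposition 3.6]{R}. We indicate how to read off the list of \cite[Proposition 3.8]{R}.

\begin{remark}
Let $F=k(R)$, and suppose that $\Kc(R)$, respectively $\Kd(R)$, is an algebraic extension of an invariant field $K$. The affine group fixes $K$, so it preserves $\overline{L}$, and the $2$-transitivity argument above gives $L=F$. The connected group $H$ contains the affine group, respectively $\mathrm{PGL}_{2,k}$, and has the same dimension. So $K=\Kc(R)$, respectively $K=\Kd(R)$.
\end{remark}

\begin{remark}
Let $F=k(E)$ for a connected one-dimensional $k$-group $E$, and suppose that $(F_{\Psi})^E$ is an algebraic extension of an invariant field $K$ with support $k(C)$. Translations preserve $\kb(C)$, so they permute the fibres of $E\to C$. These fibres are thus the cosets of a finite $k$-subgroup $\Gamma$, and $k(C)=k(E')$ for $E':=E/\Gamma$. As $\dim H=1$, we have $H^{\circ}=E'$. Hence
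\[K=(k(E')_{\Psi})^{E'\rtimes A},\]
where $A$ is the stabilizer of the origin in $H$. It is finite and normalizes the translations, so it acts on $E'$ by group automorphisms.\footnote{The finite group in \cite[Proposition 3.8(a)]{R} should likewise be taken to act on $E/\Gamma$. It need not lift to $E$: take $E=\mathbb C/\mathbb Z[2\sqrt{-1}]$, $E'=\mathbb C/\mathbb Z[\sqrt{-1}]$ and $A=\mu_4$.}

For a directed system of isogenies of groups $E_i$, this applies to $K\cap k(E_i)_{\Psi}$ for all large $i$. An automorphism that is trivial on an isogenous quotient is trivial, so the maps $A_j\to A_i$ are injective and the finite groups $A_i$ stabilize.
\end{remark}

\end{document}
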